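\documentclass{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Dec}{\mathrm{Dec}}

\begin{document}

\title[Restriction for quadratic manifolds]{A short proof of the restriction theorem for quadratic manifolds of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
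Gan, Guth and Oh proved a restriction estimate for every quadratic manifold, in every codimension. Their proof rests on a covering lemma that is uniform over all semi-algebraic sets of a given complexity. We give a short, self-contained proof of the full theorem that needs no such lemma. The new ingredient is a compactness argument, which reduces the broad-narrow dichotomy to a qualitative statement about one compact set. From real algebraic geometry we need only the fact that a variety is a finite union of manifolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

Let $\bQ=(Q_1,\dots,Q_n)$ be real quadratic forms on $\R^d$, and let $\cM\subset\R^{d+n}$ be the graph of $\bQ$ over $[0,1]^d$. The restriction problem for $\cM$ asks for $L^p$ bounds on the extension operator
\[
Ef(x,t)=\int_{[0,1]^d}f(\xi)e^{2\pi i(x\cdot\xi+t\cdot\bQ(\xi))}\,d\xi,\qquad (x,t)\in\R^d\times\R^n.
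\]
For $n\ge2$ the subject goes back to Christ \cite{Chr} and Mockenhaupt \cite{Moc}. A bound valid for all $\bQ$ was found by Gan, Guth and Oh \cite{GGO}, after a special case had appeared implicitly in \cite{GOZZK}. For the paraboloid it is the theorem of Bourgain and Guth \cite{BG}.

These results use the broad-narrow analysis of \cite{BG}. One cuts $[0,1]^d$ into small cubes and, on each ball in $\R^{d+n}$, looks at the cubes that contribute significantly to $Ef$. If they are spread out, a multilinear estimate applies. If they cluster near a lower dimensional set, one decouples them and inducts on scales.

For the paraboloid the lower dimensional set is a plane. In general it is a variety, which may be singular and which changes from ball to ball. This is the main difficulty in \cite{GGO}. It is resolved there by a covering lemma \cite[Theorem 4.4]{GGO}, which covers a neighborhood of any semi-algebraic set by neighborhoods of graphs, with uniform control of the scales and the derivatives. The lemma is proved by induction on dimension, from Tarski's projection theorem and the hypersurface case due to Guo and Zorin-Kranich \cite{GZK}. Later work \cite{CLMP} relies on the same machinery, and we know of no other proof of the theorem. In this paper we show that uniform control of the varieties is unnecessary.

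\subsection{Main results}

The statement requires two definitions from \cite{GGO}. Let $V_\xi$ be the tangent space to the graph of $\bQ$ at $(\xi,\bQ(\xi))$, and let $\pi_{V_\xi}$ be the orthogonal projection onto it. For dyadic $\de\le 1$, let $\cP(\de)$ be the set of closed dyadic cubes of side $\de$ in $[0,1]^d$. We write $E_Uf=E(1_Uf)$, and $\cN_\de(A)$ for the closed $\de$-neighborhood of $A$. Let $2\le k\le d+1$.

\begin{definition}\label{defX}
For $0\le m\le d+n$, let $X(\cM,k,m)$ be the largest integer $X$ such that, for every $m$-dimensional subspace $V\subset\R^{d+n}$, the set $\{\xi\in\R^d:\dim\pi_{V_\xi}(V)<X\}$ has Hausdorff dimension at most $k-2$. Thus $0\le X(\cM,k,m)\le \min(m,d)$.
\end{definition}

\begin{definition}\label{defD}
Let $D_p(\de)$ be the best constant in
\begin{equation}\label{dec}
\|E_{\cN_\de(L)}f\|_{L^p(B)}\le D_p(\de)\Big(\sum_{\theta\in\cP(\de)}\|E_{\theta\cap\cN_\de(L)}f\|_{L^p(w_B)}^p\Big)^{1/p},
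\end{equation}
where $L$ is any $(k-2)$-plane,\footnote{The plane may pass through any point of the cube, as it does when this constant is applied in \cite{GGO}. Appendix \ref{appB} discusses the convention.} $B=B(z,\de^{-2})$, and $w_B(z')=(1+\de^2|z'-z|)^{-100(d+n)}$. Put
\[
\Dec_p(\cM|_{L_{k-2}})=\limsup_{\de\to0}\frac{\log D_p(\de)}{\log\de^{-1}}.
\]
\end{definition}

\begin{theorem}[Theorem 1.6 of \cite{GGO}]\label{main}
Let $d,n\ge1$, $2\le p<\infty$ and $\e>0$. For all $R\ge1$ and all $f$,
\[
\|Ef\|_{L^p(B_R)}\le C_{\bQ,p,\e}R^\e\min_{2\le k\le d+1}\big(R^{a_k}+R^{b_k}\big)\|f\|_p,
\]
where
\[
a_k=\Dec_p(\cM|_{L_{k-2}})-d+\frac{2d+2n}{p},\qquad
b_k=\max_{0\le m\le d+n}\Big(\frac mp-\frac{X(\cM,k,m)}2\Big).
\]
\end{theorem}

Here is the idea of the proof. The induction on scales needs just one scale at which every collection of cubes is broad or narrow (Theorem \ref{dichotomy}). If there were no such scale, a sequence of bad collections would converge to a compact set $S$. By linear algebra, $S$ either contains finitely many points that are transverse enough for a multilinear estimate, or lies in one variety of dimension at most $k-2$. In the first case every fine collection near $S$ is broad. In the second case every fine collection near $S$ is narrow, provided that we can decouple in \emph{some} neighborhood of this \emph{one} variety. To do that, we write the variety as a countable union of compact smooth pieces and give each piece a scale of its own. The singularities need no separate treatment.

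This argument replaces the covering lemma, Tarski's theorem, and the iterated removal of narrow cubes in \cite[Section 3]{GGO}. No substitute for them, such as the Yomdin--Gromov lemma, is used. The price is that we obtain no explicit value for $C_{\bQ,p,\e}$, and we do not recover the covering lemma itself.

The remaining ingredients are known, and we prove them in the forms we need. The multilinear estimate is of the type introduced in \cite{BCT}, and is a local form of \cite[Theorem 1.8]{GGO}. We prove it by the induction of Guth \cite{Gut}, run directly on the extension operator as in Bejenaru \cite{Bej}, so that Kakeya estimates and ball inflation do not appear. Its input is Maldague's Brascamp--Lieb inequality \cite{Mal}. The passage from planes to smooth manifolds is the iteration of Pramanik and Seeger \cite{PS}, used in this setting in \cite{Oh,GZK,GGO}. Compactness serves to make constants locally uniform in \cite{Mal,GOZZK}. What appears to be new is its application to the set of significant cubes, together with the choice of one scale for each smooth piece.

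\subsection{Notations}

Fix $\bQ,p,k$ and $\e$. Put $N=d+n$, $a=a_k$, $b=b_k$, $X_m=X(\cM,k,m)$ and $\gamma=\Dec_p(\cM|_{L_{k-2}})$. Taking $m=0$ shows that $b\ge0$. Unless we say otherwise, the constants in $\lesssim$ depend only on $\bQ$ and $p$. The scales $\de,\rho,\mu,\sigma$ are dyadic. We use the weights and sums
\[
W_r(z)=(1+|z|/r)^{-N-1},\qquad
\Sigma_r(f,\de)=\Big(\sum_{\tau\in\cP(\de)}\|E_\tau f\|_{L^p(W_r)}^p\Big)^{1/p}.
\]
Multiplying $f$ by $e^{2\pi iz_0\cdot(\xi,\bQ(\xi))}$ translates every $E_Uf$ by $z_0$. So an estimate centered at the origin holds with any other center.

The linear map
\[
\pi_\xi(x,t)=x+\sum_{i=1}^nt_i\nabla Q_i(\xi)
\]
from $\R^N$ onto $\R^d$ has kernel $V_\xi^\perp$. Hence $\dim\pi_\xi V=\dim\pi_{V_\xi}(V)$ for every subspace $V$.

Finally we record parabolic rescaling. If $\tau=c+[0,\de]^d\in\cP(\de)$ and $g(\eta)=f(c+\de\eta)$ for $\eta\in[0,1]^d$, then
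\begin{equation}\label{rescale}
|E_\tau f(z)|=\de^d|Eg(T_\tau z)|,\qquad T_\tau(x,t)=(\de\,\pi_c(x,t),\de^2t).
\end{equation}
Here $\det T_\tau=\de^{d+2n}$, $\|T_\tau\|\lesssim\de$ and $\|T_\tau^{-1}\|\lesssim\de^{-2}$.

\section{A multilinear restriction estimate}

In this section we fix points $\xi_1,\dots,\xi_M\in[0,1]^d$, not necessarily distinct, and implicit constants may also depend on them.

\begin{theorem}\label{multi}
Suppose that $\dim V\le\kappa+\frac p{2M}\sum_j\dim\pi_{\xi_j}V$ for every subspace $V\subset\R^N$. Then there is $\la\ge2$ such that, whenever each $f_j$ is supported in $B(\xi_j,1/\la)$ and $r,R\ge1$,
\[
\int_{B_R}\prod_{j=1}^M\|Ef_j\|_{L^\infty(B(z,r))}^{p/M}\,dz\le C R^{\kappa+\e}\prod_{j=1}^M\|f_j\|_2^{p/M}.
\]
The constant $C$ may depend on $r$ and $\la$, but not on $R$ or the $f_j$.
\end{theorem}

There are two ingredients. The first is a form of the upper bound in \cite[Theorem 1]{Mal}; Appendix \ref{appA} contains a proof.

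\begin{lemma}\label{BL}
Let $\pi_j:H\to H_j$, $1\le j\le M$, be linear surjections between Euclidean spaces. Let $q_j\ge0$ and $\kappa$ satisfy
\begin{equation}\label{BLcond}
\dim V\le\kappa+\sum_jq_j\dim\pi_jV\qquad\text{for all subspaces }V\subset H.
\end{equation}
If $g_j>0$ and $\log g_j$ is $\Lambda$-Lipschitz on $H_j$, then for all $\la\ge1$,
\[
\int_{|z|\le\la}\prod_jg_j(\pi_jz)^{q_j}\,dz\le C\la^\kappa\prod_j\Big(\int g_j\Big)^{q_j},
\]
where $C$ depends only on the $\pi_j$, the $q_j$, $\kappa$ and $\Lambda$.
\end{lemma}

The second says that $L^2$ mass travels in the normal directions. For $r\ge1$ define
\[
\omega_r(y)=(1+|y|^2/r^2)^{-d},\qquad \fm_rf(x,t)=\int_{\R^d}|Ef(y,t)|^2\omega_r(y-x)\,dy.
\]
Since $\log\omega_r$ is $(d/r)$-Lipschitz, so is $\log\fm_rf(\cdot,t)$ when $f\neq0$. Also
\begin{equation}\label{mass}
|Ef|^2\lesssim\fm_rf\le\|f\|_2^2.
\end{equation}
The upper bound is Plancherel's theorem. The lower bound follows from Cauchy--Schwarz, because $Ef(\cdot,t)$ equals its convolution with a fixed Schwartz function.

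\begin{lemma}\label{travel}
Let $1\le\la\le r$, and let $f$ be supported in $B(\xi_0,1/\la)$. Then $\fm_rf(z)\lesssim\fm_rf(\pi_{\xi_0}z,0)$ for $|z|\le\la r$.
\end{lemma}

\begin{proof}
Write $z=(x,t)$, fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball, and set
\[
h(\xi)=f(\xi)e^{2\pi i\xi\cdot\pi_{\xi_0}z},\qquad
\psi(\xi)=\chi(\la(\xi-\xi_0))\,e^{2\pi it\cdot\bQ(\xi-\xi_0)}.
\]
We have $x\cdot\xi+t\cdot\bQ(\xi)=\xi\cdot\pi_{\xi_0}z+t\cdot\bQ(\xi-\xi_0)-t\cdot\bQ(\xi_0)$. So the claim is that $\|(\psi h)^\vee\|_{L^2(\omega_r)}\lesssim\|h^\vee\|_{L^2(\omega_r)}$.

On the support of $\psi$, its quadratic phase has first derivatives $O(r)$ and second derivatives $O(\la r)=O(r^2)$. Hence $|\partial^\beta\psi|\lesssim r^{|\beta|}$ for $|\beta|\le d$. By the Leibniz rule, multiplication by $\overline\psi$ is bounded in the norm
\[
\|\phi^\vee\|_{L^2(1/\omega_r)}\sim\sum_{|\beta|\le d}r^{-|\beta|}\|\partial^\beta\phi\|_2.
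\]
The claim is the dual statement.
\end{proof}

\subsection{Proof of Theorem \ref{multi}}

We choose $\la$ below. We may assume that $r\ge\la$ and that no $f_j$ is zero. Put $G_r=\prod_j(\fm_rf_j)^{p/(2M)}$. For $|z|\le r$, \eqref{mass} and Lemma \ref{travel} give
\[
|Ef_j(z)|^2\lesssim\fm_rf_j(\pi_{\xi_j}z,0)\lesssim\fm_rf_j(0).
\]
After translation, this shows that the integrand in the theorem is $\lesssim G_r(z)$. So, with $R$ fixed, it is enough to bound
\[
I(r)=r^{-N}\sup_{z_0}\int_{B(z_0,R)}G_r.
\]

Let $g_j(y)=\fm_rf_j(ry,0)\,\omega_\la(y)$. Then $\log g_j$ is $2d$-Lipschitz, and Lemma \ref{travel} gives $\fm_rf_j(rz)\lesssim g_j(\pi_{\xi_j}z)$ for $|z|\le\la$. Moreover,
\[
\int g_j=\int|Ef_j(u,0)|^2(\omega_1*\omega_\la)(u/r)\,du\lesssim\fm_{\la r}f_j(0),
\]
because $\omega_1*\omega_\la(u)\lesssim\omega_\la(u)$. (This is clear for $|u|\le\la$. For $|u|>\la$, splitting the convolution at radius $|u|/2$ gives the bound $\omega_\la(u)+\la^d|u|^{-2d}$.) Lemma \ref{BL} and translation now yield, for every $z_0$,
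\[
r^{-N}\int_{B(z_0,\la r)}G_r\lesssim\la^\kappa G_{\la r}(z_0).
\]
If $\la r\le R$, we integrate in $z_0$ over a ball of radius $2R$ and obtain
\[
I(r)\le C_1\la^\kappa I(\la r),
\]
with $C_1$ independent of $\la$, $r$ and $R$. Choose $\la$ so that $C_1\le\la^\e$. If $\la r>R$, then $I(r)\lesssim\la^N\prod_j\|f_j\|_2^{p/M}$ by \eqref{mass}. We reach this case after at most $\log R/\log\la$ steps, each costing $\la^{\kappa+\e}$. The theorem follows. \qed

\section{Proof of Theorem \ref{main}}

We define broad and narrow collections by the estimates that we want them to satisfy.

\begin{definition}
Let $\sigma\le\de_0$ and $r=\sigma^{-2}$. A nonempty collection $\cS\subset\cP(\sigma)$ is \emph{broad} if there is a constant $C_\cS$ such that, for all $f$ and all $R\ge1$,
\begin{equation}\label{broad}
\int_{B_R}\min_{\tau\in\cS}\|E_\tau f\|_{L^\infty(B(z,r))}^p\,dz\le C_\cS R^{p(b+\e)}\|f\|_2^p.
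\end{equation}
It is \emph{$\de_0$-narrow} if there is a union $U$ of cubes of $\cP(\sigma)$, including all those in $\cS$, such that for all $f$,
\begin{equation}\label{narrow}
\|E_Uf\|_{L^p(W_r)}\le\sum_{\sigma\le\de\le\de_0}\de^{-\gamma-\e}\,\Sigma_r(f,\de).
\end{equation}
\end{definition}

\begin{theorem}\label{dichotomy}
For every $\de_0\le1$ there is $\sigma\le\de_0$ such that every nonempty $\cS\subset\cP(\sigma)$ is broad or $\de_0$-narrow.
\end{theorem}

Theorem \ref{dichotomy} is proved in Section \ref{compact}. We first deduce the main theorem from it.

\subsection{Proof of Theorem \ref{main} assuming Theorem \ref{dichotomy}}

Let $A(R)$ be the best constant in $\|Ef\|_{L^p(B_R)}\le A(R)\|f\|_p$, and put $\alpha=\max(a,b)+2\e$. Since $k$ and $\e$ are arbitrary, it suffices to prove that $A(R)=O(R^\alpha)$. Let $\de_0\le\frac12$ be a number to be chosen, take $\sigma$ from Theorem \ref{dichotomy}, and let $r=\sigma^{-2}$. Below, $C_\sigma$ may depend on everything except $f$, $z$ and $R$.

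For a ball $B=B(z,r)$, consider the significant cubes
\[
\cS_z=\big\{\tau\in\cP(\sigma):\|E_\tau f\|_{L^p(B)}\ge\tfrac12\sigma^d\|Ef\|_{L^p(B)}\big\}.
\]
The other cubes together contribute at most $\frac12\|Ef\|_{L^p(B)}$, and $\cS_z$ is nonempty. If $\cS_z$ is $\de_0$-narrow, then $\|Ef\|_{L^p(B)}\le2\|E_Uf\|_{L^p(B)}$, and we apply \eqref{narrow} centered at $z$. Otherwise $\cS_z$ is broad. In both cases,
\begin{multline*}
\|Ef\|_{L^p(B(z,r))}\lesssim\sum_{\sigma\le\de\le\de_0}\de^{-\gamma-\e}\Big(\sum_{\tau\in\cP(\de)}\|E_\tau f\|^p_{L^p(W_r(\cdot-z))}\Big)^{1/p}\\
+C_\sigma\sum_{\cS\text{ broad}}\ \min_{\tau\in\cS}\|E_\tau f\|_{L^\infty(B(z,r))}.
\end{multline*}
Let $R\ge r$, and take the norm of both sides in $L^p(B_{2R},r^{-N}dz)$. Treating $|z'|\le4R$ and $|z'|>4R$ separately, we see that $r^{-N}\int_{B_{2R}}W_r(z'-z)\,dz\lesssim W_R(z')$. There are finitely many $\cS$, and $\|f\|_2\le\|f\|_p$. So \eqref{broad} gives
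\begin{equation}\label{bn}
\|Ef\|_{L^p(B_R)}\lesssim\sum_{\sigma\le\de\le\de_0}\de^{-\gamma-\e}\,\Sigma_R(f,\de)+C_\sigma R^{b+\e}\|f\|_p.
\end{equation}

For $\tau\in\cP(\de)$, the map $T_\tau$ sends any cube of side $R$ into $O(1)$ balls of radius $\de R$. We apply \eqref{rescale} on each cube of a tiling of $\R^N$ and sum with the weight $W_R$. This gives
\[
\|E_\tau f\|_{L^p(W_R)}\lesssim\de^{d-\frac{d+2n}p}A(\de R)\|g\|_p=\de^{d-\frac{2d+2n}p}A(\de R)\|f\|_{L^p(\tau)}.
\]
Substituting into \eqref{bn}, we obtain
\begin{equation}\label{rec}
A(R)\le C_0\sum_{\sigma\le\de\le\de_0}\de^{-a-\e}A(\de R)+C_\sigma R^{b+\e}\qquad(R\ge r),
\end{equation}
where $C_0$ depends only on $\bQ$ and $p$.

Choose $\de_0$ so that $C_0\sum_{\de\le\de_0}\de^\e\le\frac12$. Since $A(R)\lesssim R^{N/p}$, we may enlarge $C_\sigma$ so that $A(R)\le C_\sigma$ for $1\le R\le r$. We claim that $A(R)\le2C_\sigma R^\alpha$ for all $R\ge1$. If $R\geq r$ and the claim holds on $[1,R/2]$, then \eqref{rec} gives
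\[
A(R)\le2C_\sigma R^\alpha\cdot C_0\sum_{\de\le\de_0}\de^{\alpha-a-\e}+C_\sigma R^\alpha\le2C_\sigma R^\alpha.
\]
The claim follows by induction. \qed

\section{The dichotomy by compactness}\label{compact}

It remains to prove Theorem \ref{dichotomy}. For a subspace $V\subset\R^N$ of dimension $m$, let
\[
Z_V=\{\xi\in\R^d:\dim\pi_\xi V<X_m\}.
\]
This set has dimension at most $k-2$, by Definition \ref{defX}. It is the zero set of a polynomial $P_V$ of degree at most $2d$, namely the sum of the squares of the $X_m\times X_m$ minors of $\pi_\xi|_V$ in fixed bases. (If $X_m=0$, then $P_V=1$.) Let $J$ be the dimension of the space of polynomials of degree at most $2d$ on $\R^d$. By a \emph{variety} we mean the common zero set in $\R^d$ of some real polynomials.

We need two statements. Each concerns a single set, and neither asserts any uniformity.

\begin{lemma}\label{points}
Suppose that $S\subset\R^d$ is not covered by finitely many of the sets $Z_V$. Then there are $\xi_1,\xi_2,\ldots\in S$ such that $\#\{j:\xi_j\in Z_V\}\le J$ for every $V$.
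\end{lemma}

\begin{proposition}\label{variety}
Let $Z$ be a variety of dimension at most $k-2$, and let $\de_0\le1$. There are $\sigma_0\le\de_0$ and a union $U$ of cubes of $\cP(\sigma_0)$ with the following properties. The set $U$ is a neighborhood of $Z\cap[0,1]^d$ in $[0,1]^d$, and \eqref{narrow} holds for all $\sigma\le\sigma_0$, with $r=\sigma^{-2}$.
\end{proposition}

\subsection{Proof of Theorem \ref{dichotomy} assuming Lemma \ref{points} and Proposition \ref{variety}}

Suppose that the theorem fails. Then there are $\sigma_\nu\to0$ and nonempty collections $\cS_\nu\subset\cP(\sigma_\nu)$ that are neither broad nor $\de_0$-narrow. Let $S_\nu$ be the union of the cubes in $\cS_\nu$. The nonempty compact subsets of $[0,1]^d$ form a compact space in the Hausdorff metric (Blaschke's selection theorem). So we may assume that $S_\nu$ converges to a compact set $S$.

Suppose first that $S$ lies in a finite union $Z$ of sets $Z_V$. Then $Z$ is a variety of dimension at most $k-2$, and we take $U$ and $\sigma_0$ from Proposition \ref{variety}. For large $\nu$ we have $S_\nu\subset U$ and $\sigma_\nu\le\sigma_0$. Thus $\cS_\nu$ is $\de_0$-narrow, a contradiction.

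Otherwise, take $\xi_1,\dots,\xi_M\in S$ from Lemma \ref{points}, with $M\ge pdJ/\e$. For every $V$ of dimension $m$,
\[
\dim V-\frac p{2M}\sum_{j=1}^M\dim\pi_{\xi_j}V\le m-\frac p2\Big(1-\frac JM\Big)X_m\le pb+\e.
\]
Let $\la$ be given by Theorem \ref{multi} with $\kappa=pb+\e$. For large $\nu$, each ball $B(\xi_j,1/\la)$ contains a cube $\tau_j\in\cS_\nu$. Apply Theorem \ref{multi} to $f_j=1_{\tau_j}f$. A minimum is at most a geometric mean, and $\kappa+\e\le p(b+\e)$, so \eqref{broad} holds. Thus $\cS_\nu$ is broad, again a contradiction. \qed

\begin{remark}
Small circles are one of the obstacles to a uniform covering, since the right covering depends on how the radius compares with the scale \cite[Remark 4.6]{GGO}. They cause no trouble here. A convergent sequence of circles tends to a circle or to a point, and eventually lies in the one neighborhood chosen for that limit.
\end{remark}

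\subsection{Proof of Lemma \ref{points}}

Suppose that $\xi_1,\dots,\xi_j$ have been chosen, where $j\ge0$. For each $I\subset\{1,\dots,j\}$ such that the points $\xi_i$, $i\in I$, lie in a common $Z_V$, fix one such subspace $V(I)$ once and for all. This includes $I=\emptyset$. Choose $\xi_{j+1}\in S$ outside these finitely many sets $Z_{V(I)}$.

Now suppose that $\xi_{i_1},\dots,\xi_{i_s}$ lie in one $Z_V$, with $i_1<\dots<i_s$. For $1\le l\le s$, the polynomial $P_{V(\{i_1,\dots,i_{l-1}\})}$ vanishes at $\xi_{i_1},\dots,\xi_{i_{l-1}}$ but not at $\xi_{i_l}$. These $s$ polynomials are therefore linearly independent, and $s\le J$. \qed

\subsection{Proof of Proposition \ref{variety}}

We pass from planes to manifolds, and then to varieties. The last step uses a classical fact \cite{Whi} (see also \cite[Proposition 2.9.10]{BCR}), whose short proof is recalled in Appendix \ref{appA}.

\begin{lemma}[Whitney]\label{whitney}
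A variety is a finite union of smooth embedded submanifolds of $\R^d$.
\end{lemma}

\subsection*{Step 1. Planes}
Let $\rho,\mu\le1$ and $r\ge(\mu\rho)^{-2}$. Suppose that for each $\tau\in\cP(\rho)$, the function $1_\tau f$ is supported within $\mu\rho$ of some $(k-2)$-plane. We claim that
\begin{equation}\label{flat}
\Sigma_r(f,\rho)\le C_2D_p(\mu)\,\Sigma_r(f,\mu\rho),
\end{equation}
where $C_2$ depends only on $\bQ$ and $p$.

Fix $\tau$ and rescale as in \eqref{rescale}. The function $g$ is supported within $\mu$ of a $(k-2)$-plane. Since $\|T_\tau^{-1}\|\lesssim\rho^{-2}\le\mu^2r$, the new weight $W=W_r\circ T_\tau^{-1}$ satisfies
\[
W(z)\lesssim(1+\mu^2|z-z'|)^{N+1}W(z')\qquad\text{for all }z,z'.
\]
Hence the integrals of $1_{B(z,\mu^{-2})}(z')$ and of $w_{B(z,\mu^{-2})}(z')$ against $W(z)\,dz$ are both comparable to $\mu^{-2N}W(z')$. Apply \eqref{dec} to $g$ on $B(z,\mu^{-2})$, take $p$-th powers, and integrate against $W(z)\,dz$. The result is
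\[
\|Eg\|_{L^p(W)}^p\lesssim D_p(\mu)^p\sum_{\theta\in\cP(\mu)}\|E_\theta g\|_{L^p(W)}^p.
\]
Undoing the rescaling and summing over $\tau$ gives \eqref{flat}.

\subsection*{Step 2. Manifolds}
Let $\Gamma$ be a compact subset of a smooth embedded submanifold of dimension at most $k-2$. We claim that if $\de$ is small enough, depending on $\Gamma$, then
\begin{equation}\label{curved}
\|Ef\|_{L^p(W_r)}\le\de^{-\gamma-\e}\,\Sigma_r(f,\de)
\end{equation}
for all $r\ge\de^{-2}$ and all $f$ supported in $\cN_{\sqrt d\,\de}(\Gamma)$.

By the definition of $\gamma$, we can fix $\mu\le\frac12$ with $C_2D_p(\mu)\le\mu^{-\gamma-\e/2}$. Tangent planes approximate a manifold uniformly on compact subsets. So there is $\rho_0\le1$ such that, for every cube $\tau$ of side $\rho\le\rho_0$, the set $\Gamma\cap3\tau$ lies within $\mu\rho/2$ of a $(k-2)$-plane. If also $\sqrt d\,\de\le\mu\rho/2$, then $1_\tau f$ is supported within $\mu\rho$ of that plane, and $r\ge(\mu\rho)^{-2}$. By Step 1,
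\[
\Sigma_r(f,\rho)\le\mu^{-\gamma-\e/2}\,\Sigma_r(f,\mu\rho)\qquad\text{whenever }\ 2\sqrt d\,\de/\mu\le\rho\le\rho_0.
\]
We pass from $\|Ef\|_{L^p(W_r)}=\Sigma_r(f,1)$ to scale $\rho_0$ by the triangle inequality. We then iterate the last display until $\rho<2\sqrt d\,\de/\mu$, and use the triangle inequality again to reach scale $\de$. The total factor is at most $C\de^{-\gamma-\e/2}$, with $C$ independent of $\de$, $r$ and $f$. For small $\de$ this proves \eqref{curved}.

\subsection*{Step 3. Varieties}
Every submanifold of $\R^d$ is a countable union of compact sets. So Lemma \ref{whitney} gives $Z=\bigcup_{i\ge1}\Gamma_i$, with each $\Gamma_i$ as in Step 2. Choose dyadic numbers
\[
\de_0>\de_1>\de_2>\cdots
\]
so that \eqref{curved} holds for $\Gamma_i$ at scale $\de_i$. Let $U_i$ be the union of the cubes of $\cP(\de_i)$ that meet $\Gamma_i$. The remaining cubes form a closed set disjoint from $\Gamma_i$, so $U_i$ is a neighborhood of $\Gamma_i\cap[0,1]^d$ in $[0,1]^d$. Since $Z\cap[0,1]^d$ is compact, some finite union $U=U_1\cup\dots\cup U_s$ is a neighborhood of it. Put $\sigma_0=\de_s$.

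Because the scales decrease, $U_i'=U_i\setminus(U_1\cup\dots\cup U_{i-1})$ is a union of cubes of $\cP(\de_i)$, up to a null set. Hence $\Sigma_r(1_{U_i'}f,\de_i)\le\Sigma_r(f,\de_i)$. For $r\ge\sigma_0^{-2}$, we apply \eqref{curved} to each $1_{U_i'}f$ and find
\[
\|E_Uf\|_{L^p(W_r)}\le\sum_{i=1}^s\|E_{U_i'}f\|_{L^p(W_r)}\le\sum_{i=1}^s\de_i^{-\gamma-\e}\,\Sigma_r(f,\de_i).
\]
No scale occurs twice, so this implies \eqref{narrow}, however large $s$ is. This proves Proposition \ref{variety}, and with it Theorem \ref{main}. \qed

\appendix

\section{Proofs of Lemmas \ref{BL} and \ref{whitney}}\label{appA}

Both lemmas are known. The first proof follows \cite{BCCT,Mal}, and the second is essentially that of \cite{Whi}.

\begin{proof}[Proof of Lemma \ref{BL}]
We induct on $\dim H$. The zero space carries the unit point mass. Normalize $\int g_j=1$, so that $g_j\le C$ by the Lipschitz condition.

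The conditions $q_j\ge0$ and \eqref{BLcond} amount to finitely many linear inequalities in $(\kappa,q_1,\dots,q_M)$. They define a polyhedron in $[0,\infty)^{M+1}$, and each of its points dominates, coordinate by coordinate, a convex combination of vertices. The conclusion is preserved when a coordinate increases. By H\"older's inequality it is also preserved under convex combinations. So we may assume that $(\kappa,q)$ is a vertex.

Suppose that equality holds in \eqref{BLcond} for some $V\ne0,H$. The restricted maps $V\to\pi_jV$ satisfy \eqref{BLcond}. The induced maps $H/V\to H_j/\pi_jV$ satisfy it with $0$ in place of $\kappa$: subtract the equality for $V$ from the inequality for $V'\supset V$. Apply the induction hypothesis on each coset of $V$. This costs $C\la^\kappa$ and replaces $g_j$ by its integral over the cosets of $\pi_jV$. The new function on $H_j/\pi_jV$ again has integral $1$ and a $\Lambda$-Lipschitz logarithm. The induction hypothesis on $H/V$ now finishes the estimate.

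Otherwise only $V=0$ and $V=H$ can give equality. This is always the case when $\dim H\le1$. At least $M+1$ constraints are active at a vertex, so after relabeling $q_2=\dots=q_M=0$. Let $s=\min(q_1,1)$. By Fubini's theorem and H\"older's inequality, the integral is at most
\[
C\la^{\dim H-\dim H_1}\int_{|y|\le C\la}g_1(y)^s\,dy\le C\la^{\dim H-s\dim H_1}.
\]
The exponent is at most $\kappa$, by \eqref{BLcond} with $V=H$ if $q_1\le1$, and with $V=\ker\pi_1$ if $q_1>1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{whitney}]
Let $Z\neq\emptyset$ be a variety, and let $\mathcal I$ be the ideal of polynomials vanishing on it. By Hilbert's basis theorem, we may assume the lemma for all proper subvarieties of $Z$. Take $P_1,\dots,P_s\in\mathcal I$, with $s\ge0$ maximal, such that some $s\times s$ minor $\Delta$ of their Jacobian is not in $\mathcal I$. We may suppose that this minor uses the first $s$ variables.

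The set $Y=\{P_1=\dots=P_s=0,\ \Delta\ne0\}$ is an analytic manifold, with the last $d-s$ variables as local coordinates. Let $\partial_i^Y$, $i>s$, be the coordinate vector fields. For $P\in\mathcal I$, the function $\Delta\,\partial_i^YP$ on $Y$ is an $(s+1)\times(s+1)$ minor of the Jacobian of $(P_1,\dots,P_s,P)$. This minor lies in $\mathcal I$, by maximality. Iterating, we see that $P|_Y$ vanishes to infinite order at each point of $Z\cap Y$, and hence near that point. Thus $Z\cap\{\Delta\ne0\}$ is an open subset of $Y$. The rest of $Z$ is the proper subvariety $Z\cap\{\Delta=0\}$.
\end{proof}

\section{The planes in Definition \ref{defD}}\label{appB}

This appendix is not used in the proof. In \cite[Definition 1.5]{GGO}, $L$ is called a linear subspace. A translation in $\xi$ acts on $|Ef|$ by a bounded shear, as in \eqref{rescale}. So affine planes give the same exponent $\Dec_p$ as linear subspaces do when the cube is centered at the origin.

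One cannot instead keep only the planes through the corner of $[0,1]^d$, because the theorem would then be false. Take $d=n=2$, $k=3$, and $\bQ=(u^2,uv)$ with $u=\xi_1+\xi_2$ and $v=\xi_1-\xi_2$. The normal spaces have trivial intersection and span $\R^4$. Hence $X_1,X_2\ge1$ and $X_3=X_4=2$, so $b_3=0$ for $p\ge4$. Since $u\ge|\xi|$ on the square, decoupling for the parabola $(u,u^2)$ \cite{BD} bounds the exponent for lines through the corner by $\frac12-\frac1p$ when $p\le6$. This would give $A(R)=O(R^\e)$ at $p=14/3$. But if $f$ is the indicator of $\{|u-1|\le\de\}$, then $|Ef|\gtrsim\de$ on a subset of $B_{\de^{-2}}$ of measure comparable to $\de^{-4}$, while $\|f\|_p\sim\de^{1/p}$. Such a bound therefore requires $p\ge5$.

\end{document}
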